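# A short proof of Stokke's fusion theorem for homomorphisms of Fourier–Stieltjes algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stokke characterized the completely positive and completely contractive homomorphisms into $B(H)$ that come from a finite chain of groups in the spectrum of a subalgebra of $B(G)$. They are given by "fusion maps". We prove this theorem in full from a block-diagonal decomposition, one $2\times2$ matrix, and an induced representation. The proof also shows that 2-positivity and 2-contractivity suffice. We then deduce the classification for Euclidean and $p$-adic motion groups.

## 1. The theorem

### Setting

Let $G,H$ be locally compact groups. Let $A$ be a closed translation-invariant subalgebra of $B(G)$ containing the constants, and let $\Delta$ be its Gelfand spectrum. The proof of the main theorem quotes only the following textbook facts.

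* **Duality** [Ey, Ar]. The dual $M=A^*$ is the von Neumann algebra generated by a continuous unitary representation $\pi$ of $G$ on a Hilbert space $\mathcal K$, with $\langle\pi(g),u\rangle=u(g)$. Likewise $B(H)^*=W^*(H)$ contains $H$ as a group of unitaries with weak\*-dense span. Every continuous unitary representation of $H$ extends to a normal representation of $W^*(H)$.
* **Russo–Dye** [Pa, Cor. 2.9]. A positive map $\Psi$ between unital C\*-algebras has $\|\Psi\|=\|\Psi(1)\|$.

The set $\Delta\subseteq M$ is closed under products and adjoints (see [Wa] for $B(G)$). Indeed, let $x,y\in\Delta$ and put
$$(y\cdot u)(g)=\langle y,u(g\,\cdot)\rangle,\qquad \tilde u(g)=\overline{u(g^{-1})}.$$
Then $\langle xy,u\rangle=\langle x,y\cdot u\rangle$ and $\langle x^*,u\rangle=\overline{\langle x,\tilde u\rangle}$, and the maps $u\mapsto y\cdot u$ and $u\mapsto\tilde u$ are unital and multiplicative. So each projection $p\in\Delta$ is the identity of a group
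$$\Delta_p=\{x\in\Delta: x^*x=xx^*=p\}.$$

A map $\alpha:Y\to\Delta$ on a subset $Y\subseteq H$ is **always extended by zero** to $H$. Put
$$(j_\alpha u)(h)=\langle\alpha(h),u\rangle .$$
The map $j_\alpha$ is multiplicative. Every homomorphism $\varphi:A\to B(H)$ has this form, with $\alpha(h)$ the functional $u\mapsto\varphi(u)(h)$. In that case $\alpha$ is weak\*-continuous on $H$, $\varphi$ is bounded by the closed graph theorem, and $\varphi^*:W^*(H)\to M$ extends $\alpha$. We call $\varphi$ 2-positive, 2-contractive, completely positive, and so on, when $\varphi^*$ is.

A *coset* is a nonempty set $E\subseteq H$ closed under $(a,b,c)\mapsto ab^{-1}c$. A map from $E$ to a group is *affine* if it preserves this operation.

Fix projections $p_1>\dots>p_n$ in $\Delta$ such that $p_{i+1}$ commutes with $\Delta_{p_i}$ for $i<n$. A *compatible system* consists of cosets $E_1\subsetneq\dots\subsetneq E_n$ and affine maps $\beta_i:E_i\to\Delta_{p_i}$ with
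$$\beta_{i+1}=p_{i+1}\beta_i\quad\text{on }E_i .$$
Its *fusion* is the map on $E_n$ that equals $\beta_i$ on $E_i\setminus E_{i-1}$, where $E_0=\emptyset$. It is a *fusion of homomorphisms* if the $E_i$ are subgroups and the $\beta_i$ are homomorphisms.

**Theorem 1.** *Let $\alpha:Y\to\Delta_{p_1}\cup\dots\cup\Delta_{p_n}$ be a map whose range meets every $\Delta_{p_i}$. The following are equivalent.*

* **(a)** *$j_\alpha$ is a completely contractive homomorphism $A\to B(H)$.*
* **(b)** *$j_\alpha$ is a 2-contractive homomorphism $A\to B(H)$.*
* **(c)** *$Y$ is an open coset, $\alpha$ is continuous, and $\alpha$ is a fusion of affine maps.*
* **(d)** *$Y$ is an open coset, $\alpha$ is continuous, and $\alpha(h)=x_0\gamma(y_0^{-1}h)$, where $y_0\in\alpha^{-1}(\Delta_{p_1})$, $x_0\in\Delta_{p_1}$, and $\gamma$ is a fusion of homomorphisms on $y_0^{-1}Y$.*

*The following are also equivalent, and they imply $\alpha(e)=p_1$.*

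* **(a′)** *$j_\alpha$ is a completely positive homomorphism $A\to B(H)$.*
* **(b′)** *$j_\alpha$ is a 2-positive homomorphism $A\to B(H)$.*
* **(c′)** *$Y$ is an open subgroup, $\alpha$ is continuous, and $\alpha$ is a fusion of homomorphisms.*

*In (c) and (c′), all the sets $E_i$ are automatically open.*

### Previous work

Homomorphisms $A(G)\to B(H)$ were classified by Cohen [Co] for abelian groups. Ilie and Spronk [IS1] treated completely bounded ones for amenable $G$; see also Daws [Da]. Pham [Ph] treated contractive and 2-positive ones, and Kuznetsova and Roydor [KR] treated almost 2-contractive ones.

The equivalences (a)⇔(c)⇔(d) and (a′)⇔(c′) are the main result of Stokke [St, Theorems 4.18 and 4.15]. His remaining equivalent condition, "4-positive and $\alpha(e)\in\Delta_{p_1}$", lies between (a′) and (b′). So Theorem 1 contains both of his statements.

Spronk, Stokke and Thamizhazhagan [SST] recently obtained a classification over general semilattices for the class of generalized spine algebras. For arbitrary $A$, the only earlier proof I know is Stokke's.

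### What is new

The contribution is a simpler proof, together with the weaker conditions (b) and (b′).

For necessity, Stokke uses the description of norm-one idempotents in $B(H)$ and Choi's multiplicative domain theorem. He applies the latter first at the top projection and then to each compression $p_i\alpha p_i$ [St, 1.4, 4.1, 4.2, 4.9, 4.11]. For sufficiency, he passes to the discrete group $H_d$ and returns to $H$ through Arsac's decomposition of $W^*(H_d)$ [St, 4.13].

None of these steps is needed if one splits $\alpha$ into blocks at the outset. Each block takes only unitary values and zero. One $2\times 2$ matrix then proves necessity in both the positive and the contractive case. The support of each block is visibly open, so sufficiency is just induction from an open subgroup.

The ingredients have precedents. The projections $p_i-p_{i+1}$ occur at the end of Stokke's sufficiency argument. The test matrix is a variant of one used by Ricard and Roydor [RR] and in [KR].

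## 2. Proof of Theorem 1

The implications (a)⇒(b) and (a′)⇒(b′) are trivial.

### Step 1. Split $\alpha$ into blocks

Every $p_j$ commutes with every $x\in\Delta_{p_k}$. For $j\le k$ we have $p_jx=x=xp_j$. If $j\ge k$ and $p_jx=xp_j$, then this product lies in $\Delta_{p_j}$, so
$$p_{j+1}x=p_{j+1}(p_jx)=(xp_j)p_{j+1}=xp_{j+1}.$$

Put $p_{n+1}=0$ and
$$\mathcal K_i=(p_i-p_{i+1})\mathcal K\neq0,\qquad E_i=\alpha^{-1}(\Delta_{p_1}\cup\dots\cup\Delta_{p_i}).$$
An element of $\Delta_{p_k}$ is thus block diagonal. It is unitary on each of $\mathcal K_k,\dots,\mathcal K_n$ and zero on their orthogonal complement. Hence, on $p_1\mathcal K=\mathcal K_1\oplus\dots\oplus\mathcal K_n$,
$$\alpha=f_1\oplus\dots\oplus f_n,\qquad f_i(h)\text{ is unitary for }h\in E_i,\quad f_i(h)=0\text{ for }h\notin E_i .$$

A compatible system with fusion $\alpha$ must have these domains $E_i$ and the maps
$$\beta_i=p_i\alpha|_{E_i}=(f_i\oplus\dots\oplus f_n)|_{E_i}.$$
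Conversely, these $\beta_i$ map into $\Delta_{p_i}$, satisfy $\beta_{i+1}=p_{i+1}\beta_i$ on $E_i$, and agree with $\alpha$ on $E_i\setminus E_{i-1}$. Since the $E_i$ increase, we conclude:

> (∗) $\alpha$ is a fusion of affine maps if and only if each $E_i$ is a coset on which $f_i$ is affine. It is a fusion of homomorphisms if and only if each $E_i$ is a subgroup on which $f_i$ is a homomorphism.

Under any of the conditions of the theorem, $\alpha$ is weak\*-continuous on all of $H$ (recall that open cosets are closed). So each $E_i=\{h:f_i(h)\ne0\}$ is open, including $E_n=Y$.

### Step 2. (b)⇒(c) and (b′)⇒(c′)

Fix $i$ and write $f=f_i$ and $E=E_i$. Let $\Psi$ be the compression of $j_\alpha^*$ to $\mathcal K_i$, so that $\Psi(h)=f(h)$. Write $\Psi_2$ for $\Psi$ applied entrywise to $2\times2$ matrices.

Under (b) we have $\|\Psi_2\|\le1$. Let $a,b,c\in E$ and $d=ab^{-1}c$. The matrix
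$$U=\begin{pmatrix}b&c\\ a&-d\end{pmatrix}\in M_2(W^*(H))$$
satisfies $U^*U=2$. So $X=\Psi_2(U)$ has norm at most $\sqrt2$. Since $f(a)$ and $f(b)$ are unitary,
$$0\le 2-X^*X=\begin{pmatrix}0&R\\ R^*&\ast\end{pmatrix},\qquad R=f(a)^*f(d)-f(b)^*f(c).$$
A positive operator annihilates every vector at which its quadratic form vanishes. Hence $R=0$, that is,
$$f(ab^{-1}c)=f(a)f(b)^{-1}f(c).$$
The right side is nonzero, so $ab^{-1}c\in E$. Thus $E$ is a coset and $f$ is affine on it. By (∗), (c) holds.

Under (b′), Russo–Dye gives $\|\Psi_2\|=\|f(e)\|\le1$, so the same computation applies. Since $\Psi\neq0$, it also gives $f(e)\ne0$. So $e\in E$, and $f(e)$ is a positive unitary, hence equal to $1$. Therefore $E$ is a subgroup and $f$ is a homomorphism on it. This proves (c′) and $\alpha(e)=p_1$.

### Step 3. (c′)⇒(a′)

By Step 1, $f_i|_{E_i}$ is a continuous unitary representation of the open subgroup $E_i$. Let $\rho_i$ be the induced representation of $H$. It acts by left translation on the functions $F:H\to\mathcal K_i$ with
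$$F(hk)=f_i(k)^{-1}F(h)\quad(k\in E_i),\qquad \sum_{hE_i\in H/E_i}\|F(h)\|^2<\infty .$$
The isometry $(V_i\xi)(h)=f_i(h^{-1})\xi$ has adjoint $F\mapsto F(e)$. Hence
$$V_i^*\rho_i(h)V_i=f_i(h)\qquad\text{for all }h\in H.$$
This also shows that $\rho_i$ is continuous, because the translates of $V_i\mathcal K_i$ span a dense subspace.

Put $\rho=\bigoplus\rho_i$ and $V=(\bigoplus V_i)p_1$. The map $w\mapsto V^*\rho(w)V$ on $W^*(H)$ is normal, completely positive and completely contractive. It extends $\alpha$, so it takes values in $M$, and its preadjoint $A\to B(H)$ is $j_\alpha$. Thus $j_\alpha$ is both completely positive and completely contractive.

### Step 4. (c)⇒(d)⇒(a)

Given (c), pick $y_0\in E_1$ and put $x_0=\alpha(y_0)$. Then $\gamma(h)=x_0^*\alpha(y_0h)$ is the fusion of the homomorphisms $h\mapsto\beta_i(y_0)^{-1}\beta_i(y_0h)$ on the subgroups $y_0^{-1}E_i$. This gives (d).

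Given (d), the map $\gamma(h)=x_0^*\alpha(y_0h)$ is continuous, so $j_\gamma$ is completely contractive by Step 3. Then $w\mapsto x_0\,j_\gamma^*(y_0^{-1}w)$ is a normal complete contraction extending $\alpha$. Its preadjoint is $j_\alpha$, so (a) holds. ∎

**Remark.** The number 2 cannot be lowered. If $G=H$ is finite and nonabelian, then $u\mapsto u(\,\cdot^{-1})$ is a positive isometric automorphism of $B(G)$, but inversion is not affine.

The main proof is now complete. The remaining sections give consequences and an extension.

## 3. Motion groups

Applying Theorem 1 to the projections whose groups meet the range of $\alpha$ gives Stokke's classification [St, Cor. 4.21].

**Corollary 2.** *Suppose $\Delta$ is the union of the groups $\Delta_p$ over a finite chain of central projections. The nonzero completely contractive homomorphisms $A\to B(H)$ are exactly the $j_\alpha$ where $\alpha$ is a continuous fusion of affine maps, for some subchain, on an open coset. The same holds for completely positive homomorphisms, with subgroups and homomorphisms in place of cosets and affine maps.*

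Consider the following hypothesis.

> **(H)** $A\supseteq A(G)$ and $A=I\oplus(A(L)\circ\delta)$. Here $\delta:G\to L$ is a continuous homomorphism with dense range in a compact group, and $I$ is a nonzero closed translation-invariant ideal whose characters are all point evaluations.

It holds for $A=B(G)$ in the following cases, with $\delta$ the quotient map onto the compact factor:

* $G=\mathbb R^m\rtimes SO(m)$ with $m\ge2$, where $I=B(G)\cap C_0(G)$ [KLU, Thm. 4.1];
* $G=\mathbb Q_p^m\rtimes GL_m(\mathbb Z_p)$, where $I=A(G)$ [RS, Prop. 2.1].

**Lemma 3.** *Under (H), $\Delta=\Delta_1\cup\Delta_z$ for a central projection $z\ne1$. As topological groups, $\Delta_1\cong G$ and $\Delta_z\cong L$, and multiplication by $z$ corresponds to $\delta$. Moreover $\Delta_z$ annihilates $A(G)$.*

*Proof.* By translation invariance, $I^\perp$ is a weak\*-closed ideal of $M$. So $I^\perp=zM$ for a central projection $z\neq1$.

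Let $\theta:M\to VN(L)$ be the adjoint of $v\mapsto v\circ\delta$. It sends $\pi(g)$ to $\lambda_L(\delta(g))$, so it is a normal \*-homomorphism. Its restriction to $zM$ is the adjoint of the algebra isomorphism $A(L)\to A/I$. That restriction is therefore a \*-isomorphism carrying $\Delta\cap zM$ homeomorphically onto $\Delta(A(L))=\lambda_L(L)$. Hence $\Delta\cap zM=\Delta_z\cong L$, and $z\pi(g)$ corresponds to $\delta(g)$.

Any other $x\in\Delta$ is nonzero on $I$, so it agrees on $I$ with some $\pi(g)$. Choose $v\in I$ with $\langle x,v\rangle=1$. Then $\langle x,u\rangle=\langle x,uv\rangle=u(g)$ for all $u\in A$, so $x=\pi(g)$. The same argument with the ideal $A(G)$ shows that a character that is nonzero on $A(G)$ lies in $\pi(G)$. Finally, $\pi$ is a homeomorphism onto its range because $A\supseteq A(G)$. ∎

Under (H), Corollary 2 therefore says that the nonzero completely contractive homomorphisms $A\to B(H)$ are exactly the maps
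$$u+v\circ\delta\ \longmapsto\ 1_{E_1}\,(u\circ\beta_1)+1_{E_2}\,(v\circ\beta_2)\qquad(u\in I,\ v\in A(L)).$$
Here $E_2$ is an open coset, and $E_1\subseteq E_2$ is an open coset or empty. The maps $\beta_1:E_1\to G$ and $\beta_2:E_2\to L$ are continuous and affine, with $\beta_2=\delta\circ\beta_1$ on $E_1$. The completely positive ones are those given by subgroups and homomorphisms.

### The completely bounded case

For completeness we include Stokke's companion result [St, Thm. 3.7], whose hypothesis is (H) with $L$ the Bohr compactification and $G$ amenable. It applies to both families of motion groups. The argument is a condensed form of his, and like his it rests on the Ilie–Spronk theorem.

Let $\Omega(H)$ be the ring of sets generated by the open cosets. A map into a group is *continuous piecewise affine* if its domain is a finite disjoint union of sets in $\Omega(H)$, on each of which it agrees with a continuous affine map defined on an open coset. A map into $\Delta$ is *continuous pw²-affine* if the same holds with a target group $\Delta_p$ that may depend on the piece.

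The Ilie–Spronk theorem states that, for amenable $N$, every completely bounded homomorphism $A(N)\to B(H)$ is induced by a continuous piecewise affine map into $N$. See [IS1, Thm. 3.7], and [Da] for a corrected proof.

**Proposition 4.** *Assume (H) and that $G$ is amenable. Then $j_\alpha$ is a completely bounded homomorphism $A\to B(H)$ if and only if $\alpha$ is continuous pw²-affine.*

*Proof.* Let $j_\alpha$ be completely bounded and put $Y_1=\alpha^{-1}(\Delta_1)$. By Lemma 3, its restriction to $A(G)$ is induced by $\alpha|_{Y_1}:Y_1\to G$, and $v\mapsto j_\alpha(v\circ\delta)$ is induced by $z\alpha:Y\to L$. By Ilie–Spronk, $Y_1,Y\in\Omega(H)$ and both maps are continuous piecewise affine. Since $\alpha=z\alpha$ on $Y\setminus Y_1$, the map $\alpha$ is continuous pw²-affine.

Conversely, such an $\alpha$ gives a finite sum $j_\alpha=\sum_k1_{Z_k}\,j_{\gamma_k}$, with $Z_k\in\Omega(H)$ and $\gamma_k$ continuous and affine on an open coset. Each $j_{\gamma_k}$ is completely contractive by Theorem 1 with $n=1$. Each $1_{Z_k}$ belongs to the completely contractive Banach algebra $B(H)$, so multiplication by it is completely bounded. ∎

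## 4. The positive case without a chain

The matrix of Step 2 also recovers Stokke's multiplicativity theorem [St, Thm. 4.2] under the weaker hypothesis of 2-positivity. This is part (i) below. Part (ii) is a classification that needs no order, finiteness or commutation assumption on the projections.

**Theorem 5.** *Let $\alpha:Y\to\Delta$ be any map on a subset of $H$.*

**(i)** *Suppose $j_\alpha:A\to B(H)$ is 2-positive and $\alpha(e)\in\Delta_p$. Then $\alpha(e)=p$, $\alpha=p\alpha p$, and $\alpha(h^{-1})=\alpha(h)^*$ for all $h$. The set $H_p=\alpha^{-1}(\Delta_p)$ is a subgroup, and $\alpha(st)=\alpha(s)\alpha(t)$ whenever $s$ or $t$ lies in $H_p$.*

**(ii)** *Suppose all values of $\alpha$ are partial isometries. Then $j_\alpha$ is a completely positive homomorphism $A\to B(H)$ if and only if it is a 2-positive one. This holds if and only if $\alpha$ is weak\*-continuous on $H$ and*
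$$\alpha(s^{-1})=\alpha(s)^*,\qquad \alpha(s)\alpha(t)=\alpha(s)\alpha(s)^*\alpha(st)\qquad(s,t\in H).\tag{P}$$

*Proof.* Suppose $j_\alpha$ is 2-positive and $\alpha(e)$ is a partial isometry. Then $\alpha(h^{-1})=\alpha(h)^*$, the positive partial isometry $\alpha(e)$ is a projection $p$, and $j_\alpha$ is 2-contractive by Russo–Dye. Applying $j_\alpha^*$ to the positive matrix $\left(\begin{smallmatrix}e&h\\h^{-1}&e\end{smallmatrix}\right)$ shows that $\alpha(h)$ and $\alpha(h)^*$ vanish on $\ker p$. So $\alpha=p\alpha p$.

Let $\alpha(s)$ be a partial isometry and put $r=\alpha(s)\alpha(s)^*\le p$. Repeat Step 2 with $\Psi=j_\alpha^*$ and $(a,b,c,d)=(s^{-1},e,st,t)$. The upper left entry of the positive matrix $2-X^*X$ is now $2-p-r$, which vanishes on $r\mathcal K$. Hence
$$0=rR=\alpha(s)\alpha(t)-r\,\alpha(st).$$
This is (P) for this $s$ and all $t$, which proves necessity in (ii). For $s\in H_p$ it reads $\alpha(s)\alpha(t)=\alpha(st)$. Taking adjoints gives the case $t\in H_p$, and (i) follows.

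For the converse in (ii), take $s_1,\dots,s_m\in H$ and let $T=[\alpha(s_j^{-1}s_k)]_{j,k}$. By (P), $T$ is self-adjoint and $T_{jk}T_{kl}=T_{jk}T_{jk}^*T_{jl}$. Summing over $k$ gives
$$T^2=DT,\qquad D=\operatorname{diag}\Big(\sum_kT_{jk}T_{jk}^*\Big)_j\ge0 .$$
So $T^3=TDT\ge0$, and therefore $T\ge0$.

Thus $\alpha$ is a weakly continuous, operator-valued positive definite function. By Naimark's theorem [Pa, Thm. 4.8], every such function has the form $V^*\rho(\cdot)V$, with $V$ bounded and $\rho$ a continuous unitary representation. As at the end of Step 3, $j_\alpha$ is completely positive. ∎

The identities (P) say that $\alpha$ is a partial representation on $\alpha(e)\mathcal K$ in the sense of Exel [Ex]. Dilating partial representations goes back to Abadie [Ab], and only the application to homomorphisms is claimed as new here.

Every subgroup of $\Delta$ consists of partial isometries, since a contractive idempotent is a projection and a contraction with contractive inverse is unitary. So (ii) describes all completely positive homomorphisms whenever $\Delta$ is a union of groups. This is the case, for example, for the spine algebra [IS2].
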